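\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\m{\mathfrak{m}}
\def\oc{\overline{c}}
\def\uc{\underline{c}}
\def\wt{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Alexander polynomials and universal writhes for virtual knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mellor showed that the generalized Alexander polynomial of a virtual knot determines its writhe polynomial, a Vassiliev invariant of order one. We show that, for a knot in any thickened surface, the Alexander polynomials of its lifts to finite covers determine \emph{every} Vassiliev invariant of order one, and we prove the corresponding result for links. This is sharp. It fails for order two in every homotopy class of knots, and if the surface group is nonabelian then no finite set of covers is enough, even with twisted coefficients. We also extend Mellor's formula to all virtual links, recover the intersection polynomials, and characterize Delta-equivalence.
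\end{abstract}


\maketitle

\section{Introduction}

Many invariants of Kauffman's virtual knots \cite{ka} are found by sorting the crossings of a diagram into classes and adding the signs in each class. Sorting by an integer index gives the writhe polynomial $W_K(t)$, or affine index polynomial \cite{cg, ka2}. When the knot is drawn on a surface, crossings can be sorted more finely by homology or by homotopy \cite{cgx, fi, ni}. These sums are Vassiliev invariants of order one, and Henrich \cite{he} showed that the invariants of that order go well beyond index polynomials.

Virtual knots also have a generalized Alexander polynomial $\Delta_0$ \cite{sa, sw}, and Mellor \cite[Theorem 1]{me} proved that
\begin{equation}\label{E:mellor}
W_K(t) = -\left.\frac{\Delta_0(K)(u,v)}{1-uv}\right|_{u=t,\ v=t^{-1}}.
\end{equation}
Kauffman \cite{ka4} later gave a short proof. A link in a thickened surface $\Sigma\times[0,1]$ has a richer Alexander polynomial $\Delta$, with coefficients in $\Z[H_1(\Sigma)]$ \cite{csw, jks}, whose relation to $\Delta_0$ was studied by Chrisman, Davis and Poudel \cite{cdp}. In this setting the closest result we know is due to Morton \cite{mo}, who computed Fiedler's invariant of a closed braid from the Alexander polynomial of the braid and its axis.

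Each of these results extracts one particular invariant from an Alexander polynomial. In this paper we extract all the invariants of order one. Our main result, Theorem \ref{T:main}, says that for a knot in $\Sigma\times[0,1]$ they are determined by the first two Taylor coefficients of the polynomials $\Delta$ of its lifts to finite covers of $\Sigma$. There is no restriction on the surface, the knot, or the coefficients of the invariant. The same holds for links, with one necessary exception: the linking number of two null-homotopic components. The main step is to show that the homotopy class of a figure eight on a surface is detected by homology in finite covers. We also show that the covers cannot be dispensed with, and that order one cannot be replaced by order two.

In Section \ref{S:virtual} we review links in thickened surfaces and define the type of a crossing. In Section \ref{S:alexander} we define $\Delta$ and compute it to first order, generalizing \eqref{E:mellor}. In Section \ref{S:writhe} we define the universal writhe and prove the main theorem. In Section \ref{S:sharp} we show that the theorem is sharp. Section \ref{S:applications} gives applications to virtual links, intersection polynomials and Delta moves.

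\section{Virtual knots and thickened surfaces}\label{S:virtual}

Throughout, $\Sigma$ is a compact connected oriented surface, with or without boundary, and $\pi=\pi_1(\Sigma)$. We write $H_1(\Sigma)$ multiplicatively. The homology class of a loop $\g$ is $[\g]$, and $a\cdot b\in\Z$ is the intersection number of two classes. A \emph{link} $L=K_1\cup\dots\cup K_\mu$ is an ordered oriented link in $\Sigma\times[0,1]$, given by a diagram $D$ on $\Sigma$ up to Reidemeister moves. Its Gauss diagram defines a virtual link, and every virtual link arises in this way \cite{cks}. We put $k_i=[K_i]$. Two links are \emph{homotopic} if corresponding components are freely homotopic, or equivalently if their diagrams are related by Reidemeister moves and crossing changes.

A crossing $c$ has an over-point $\oc$ and an under-point $\uc$ in the Gauss diagram. Its sign $\e(c)$ is the intersection number of the over-strand with the under-strand. Let $C_{ij}$ be the set of crossings where $K_i$ passes over $K_j$. For $i\ne j$, the \emph{linking number} $\ell_{ij}$ is the sum of the signs in $C_{ij}$, so that
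\begin{equation}\label{E:link}
\ell_{ij}-\ell_{ji}=k_i\cdot k_j.
\end{equation}

Every crossing is the vertex of a figure eight, with loops $\a_c$ and $\b_c$ defined as follows.
\begin{itemize}
\item If $c\in C_{ii}$, then $\a_c$ follows $K_i$ from $\oc$ to $\uc$, and $\b_c$ follows $K_i$ from $\uc$ to $\oc$.
\item If $c\in C_{ij}$ with $i\neq j$, then $\a_c$ is $K_i$ and $\b_c$ is $K_j$, both based at $c$.
\end{itemize}
A \emph{type} is a pair in $\pi\times\pi$ up to simultaneous conjugation, and we write $(\a\mid\b)$ for the type of $(\a,\b)$. Thus types are free homotopy classes of figure eights. The type of $c$ is $\tau(c)=(\a_c\mid\b_c)$; this is essentially the homotopy index of \cite{ni}. A self-crossing is \emph{trivial} if $\a_c$ or $\b_c$ is null-homotopic.

The \emph{vertices} of $D$ are the points $\oc$ and $\uc$, together with finitely many other marked points, chosen so that every component has a vertex. Let $p'$ be the vertex following $p$, and $e_p$ the arc from $p$ to $p'$. As in \cite{me}, label the vertices by $s(\oc)=-\e(c)$ and $s(\uc)=\e(c)$, with $s=0$ at marked points. Put $s(e_p)=(s(p)+s(p'))/2$. Then for every cycle $z$ in the graph $D\subset\Sigma$,
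\begin{equation}\label{E:index}
s(z)=[L]\cdot[z].
\end{equation}
Indeed, push $D$ off itself both to the left and to the right. An arc with an end at a crossing point $p$ meets exactly one of the two copies near that end, with sign $s(p)$. In particular, for a knot $K$ the index $\Ind(c)$ of \cite{me}, which is the sum of the labels in the interior of $\a_c$, equals $[K]\cdot[\a_c]$. The writhe polynomial is $W_K(t)=\sum_c\e(c)(t^{\Ind(c)}-1)$.

A link invariant $\nu$ with values in an abelian group extends to links with double points by $\nu(L_\times)=\nu(L_+)-\nu(L_-)$. It is a \emph{Vassiliev invariant of order at most $n$} if it vanishes on links with $n+1$ double points. A Vassiliev invariant of virtual links, in the sense of \cite{he, ka}, gives such an invariant on every $\Sigma$.

A \emph{cover} always means a connected finite cover $\wt\Sigma\to\Sigma$, possibly the identity. A \emph{lift} of a knot $K$ is a component of its preimage in $\wt\Sigma\times[0,1]$ which maps homeomorphically onto $K$. If the cover corresponds to $G\le\pi$ and $K$ represents $\g\in\pi$, then the lifts correspond to the cosets $Gg$ with $g\g g^{-1}\in G$.

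\section{Alexander polynomial}\label{S:alexander}

The polynomial of Carter, Silver and Williams \cite{csw} is defined up to units. We need a version with a definite sign, so we define it from matrices like those in \cite{me, sw}. Join each vertex to a base point of $\Sigma$ by a path, using the same path for $\oc$ and $\uc$. Each arc $e_p$ then has a \emph{weight} $g_p\in\pi$. We form two square matrices indexed by the vertices. The matrix $P$ has $P_{p,p'}=g_p$, and all its other entries are zero. The matrix $M$ agrees with the identity, except that for each $c\in C_{ij}$,
$$M_{\uc,\uc}=x_i^{\e(c)},\qquad M_{\uc,\oc}=1-x_i^{\e(c)}.$$
Given a representation $\rho\colon\pi\to GL_N(R)$ over an integral domain, we replace each entry by the corresponding $N\times N$ block and define the \emph{twisted Alexander polynomial}
$$\Delta^\rho(D)=\det(M-P)\in R[x_1^{\pm1},\dots,x_\mu^{\pm1}].$$
Changing the paths conjugates $M-P$ by a block diagonal matrix, so it has no effect. The \emph{Alexander polynomial} $\Delta(D)$ is the case $R=\Z[H_1(\Sigma)]$, $\rho(g)=[g]$. We write $f\doteq f'$ if $f'$ is $f$ times a monomial $x_1^{n_1}\cdots x_\mu^{n_\mu}$. No other units are allowed.

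\begin{example}\label{X:trefoil}
Take a diagram of the virtual trefoil with Gauss code O1+O2+U1+U2+, and let $g_1,\dots,g_4$ be the homology classes of its weights, in order. Put $a=[\a_{c_1}]=g_1g_2$, $b=[\a_{c_2}]=g_2g_3$ and $k=g_1g_2g_3g_4$. Then
$$\Delta(D)=\det\begin{pmatrix}1&-g_1&0&0\\0&1&-g_2&0\\1-x&0&x&-g_3\\-g_4&1-x&0&x\end{pmatrix}=x^2-k+(1-x)(xa+b).$$
\end{example}

It helps to read the rows of $M-P$ as equations for \emph{values} $y_p$ at the vertices. Let $\phi_{a,\xi}(y)=\xi y+(1-\xi)a$ be the dilation with center $a$ and ratio $\xi$. If $p=\uc$ with $c\in C_{ij}$, the equation is $g_py_{p'}=\phi_{a,\xi}(y_p)$, where $a=y_{\oc}$ and $\xi=x_i^{\e(c)}$. At any other vertex it is $g_py_{p'}=y_p$. For instance, if $D$ lies in a disk then all weights can be taken to be $1$, constant values solve the equations, and so $\Delta^\rho(D)=0$.

\begin{prop}\label{P:invariance}
Up to $\doteq$, the polynomial $\Delta^\rho(D)$ depends only on the link $L$.
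\end{prop}
\begin{proof}
Write $M-P=-P(I-T)$ with $T=P^{-1}M$. If $K_i$ represents $\g_i$, then $\det(-P)=\prod_i\det(-\rho(\g_i))$, which is an invariant. Let $S$ be a set of vertices for which the principal block $I-T_S$ is invertible. By Schur's formula, $\det(I-T)=\det(I-T_S)\det(I-T')$, where $y=T'y$ is the system obtained from $y=Ty$ by solving for the values in $S$ and substituting. Taking $S$ to be one marked point shows that marked points do not matter.

For a Reidemeister move in a disk, mark the ends of the strands, make the weights in the disk equal to $1$, and let $S$ consist of the crossing points in the disk. For moves II and III, order $S$ from the top strand down, and along each strand by its orientation. Then $T_S$ is strictly triangular, so $\det(I-T_S)=1$. The outgoing values are the same functions of the incoming values before and after the move, because
$$\phi_{a,\xi^{-1}}\circ\phi_{a,\xi}=\mathrm{id},\qquad \phi_{a,\xi}\circ\phi_{b,\zeta}=\phi_{\phi_{a,\xi}(b),\zeta}\circ\phi_{a,\xi}.$$
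In the second identity, $a$ is the value on the top strand, and $b$ and $\phi_{a,\xi}(b)$ are the two values on the middle strand. So $T'$ is unchanged. For move I on $K_i$, the outgoing value equals the incoming one, and $\det(I-T_S)$ is $1$ or $x_i^{N\e(c)}$ according to whether $\oc$ or $\uc$ comes first.
\end{proof}

We now write $\Delta^\rho(L)$ and $\Delta(L)$. The next proposition makes the relation with $\Delta_0$ exact in our normalization; compare \cite[Section 7]{cdp}.

\begin{prop}\label{P:specialize}
The substitutions $x_i\mapsto(uv)^{-1}$ and $g\mapsto v^{-[L]\cdot g}$, for $g\in H_1(\Sigma)$, take $\Delta(D)$ to $\Delta_0(D)(u,v)$.
\end{prop}
\begin{proof}
Index each arc by the vertex where it ends. The definition in \cite{me} then reads $\Delta_0(D)=\det(M_0-P_0)$, where $P_0$ is $P$ with all weights $1$, and $M_0$ has entries $v^{-\e(c)}$, $u^{-\e(c)}$ and $1-(uv)^{-\e(c)}$ in positions $(\oc,\oc)$, $(\uc,\uc)$ and $(\uc,\oc)$. Let $\Lambda$ be diagonal with entries $v^{s(p)/2}$. Then $\det\Lambda=1$, and $M_0=\Lambda M\Lambda$ when every $x_i=(uv)^{-1}$. Hence $\Delta_0(D)=\det(M-\Lambda^{-1}P_0\Lambda^{-1})$, which is $\det(M-P)$ with weights $v^{-s(e_p)}$. By \eqref{E:index}, these weights and the weights $v^{-[L]\cdot[g_p]}$ have the same product around every cycle of the graph $D$. So the two resulting matrices are conjugate by a diagonal matrix.
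\end{proof}

\subsection{Crossings and the Alexander polynomial}

Let $\m$ be the ideal generated by $1-x_1,\dots,1-x_\mu$, and let
$$w(D_j)=\sum_{c\in C_{jj}}\e(c)\,([\a_c]-1)\in\Z[H_1(\Sigma)],$$
where $D_j$ is the diagram of $K_j$.

\begin{thm}\label{T:first}
For any link diagram $D$ on $\Sigma$,
$$\Delta(D)\equiv\prod_{j=1}^{\mu}\Big(1-k_j+(1-x_j)\,w(D_j)-\sum_{i\ne j}\ell_{ij}(1-x_i)\Big)\pmod{\m^2}.$$
\end{thm}
\begin{proof}
The entries of $M-I$ lie in $\m$, and $1-x_i^{\e}\equiv\e(1-x_i)$ modulo $\m^2$. So if $Q$ is the adjugate of $I-P$, then
$$\Delta(D)\equiv\det(I-P)+\sum_{i,j}\sum_{c\in C_{ij}}\e(c)(1-x_i)\,(Q_{\oc,\uc}-Q_{\uc,\uc}).$$
The matrix $P$ has one cyclic block $P_j$ for each component. If $P_j$ has size $n$, then $I-P_j$ has determinant $1-k_j$ and adjugate $I+P_j+\dots+P_j^{n-1}$. Hence $\det(I-P)=\prod_j(1-k_j)$. Moreover, if $p$ and $q$ lie on $K_j$, then $Q_{p,q}$ is $\prod_{l\ne j}(1-k_l)$ times the product of the weights from $p$ forward to $q$ (an empty product if $p=q$). If $p$ and $q$ lie on different components, then $Q_{p,q}=0$. Thus for $c\in C_{ij}$, the difference $Q_{\oc,\uc}-Q_{\uc,\uc}$ is $\prod_{l\ne j}(1-k_l)$ times $[\a_c]-1$ if $i=j$, and times $-1$ if $i\ne j$. The result is the expansion of the stated product modulo $\m^2$.
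\end{proof}

For a knot, the substitution in Proposition \ref{P:specialize} takes $k$ to $1$, $w(D)$ to $W_K(v^{-1})$, and $1-x$ to $-(uv)^{-1}(1-uv)$. So Mellor's formula \eqref{E:mellor} is a special case of Theorem \ref{T:first}.

We say that $f$ and $f'$ \emph{agree to first order}, and write $f\approx f'$, if $f'\equiv x_1^{n_1}\cdots x_\mu^{n_\mu}f$ modulo $\m^2$ for some integers $n_i$. For a knot $K$ and a class $a\ne1,[K]$, let $w_a(K)$ be the sum of the signs of the crossings with $[\a_c]=a$.

\begin{cor}\label{C:first}
\begin{enumerate}
\item For knots, $\Delta(K)\approx\Delta(K')$ if and only if $[K]=[K']$ and $w_a(K)=w_a(K')$ for all $a\ne1,[K]$.
\item Suppose $\Delta(K_i)\approx\Delta(K_i')$ for $i=1,2$, and $\Delta(K_1\cup K_2)\approx\Delta(K_1'\cup K_2')$. If $k_1\ne1$ or $k_2\ne1$, then the two links have the same $\ell_{12}$ and the same $\ell_{21}$.
\end{enumerate}
\end{cor}
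\begin{proof}
For (1), multiplying $1-k+(1-x)w(D)$ by $x^n$ subtracts $n(1-k)$ from $w(D)$, modulo $\m^2$. Since the coefficients of $w(D)$ sum to zero, its class modulo $\Z(1-k)$ is given exactly by its coefficients at the classes $a\ne1,k$.

For (2), we may assume $k_1\ne1$. The coefficient of $1-x_1$ in Theorem \ref{T:first} is $(1-k_2)w(D_1)-(1-k_1)\ell_{12}$. Multiplying $\Delta$ by a monomial changes this by an integer multiple of $(1-k_1)(1-k_2)$. Together with (1), this gives $(\ell_{12}-\ell'_{12})(1-k_1)=n(1-k_1)(1-k_2)$ for some $n\in\Z$. Cancel $1-k_1$ and sum the coefficients to get $\ell_{12}=\ell'_{12}$. Then $\ell_{21}=\ell'_{21}$ by \eqref{E:link}.
\end{proof}

\section{Universal writhe}\label{S:writhe}

We now sort the crossings by type. The \emph{universal writhe} $\Omega(L)$ is the family of sums
$$\Omega_{ij}(L)=\sum_{c\in C_{ij}}\e(c)\,\tau(c)$$
in the free abelian group on the set of types, where trivial self-crossings are omitted. It is a link invariant: move I adds a trivial crossing, move II adds two crossings of the same type and opposite signs, and move III preserves all signs and types. The name comes from the following proposition, which is a version of a known principle (see \cite{he} for virtual knots).

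\begin{prop}\label{P:universal}
Two $\mu$-component links agree on all Vassiliev invariants of order at most one if and only if they are homotopic and have the same universal writhe.
\end{prop}
\begin{proof}
Functions of the homotopy class have order zero. Each term of $\Omega$ depends on the over/under information at only one crossing, so $\Omega$ has order at most one. This proves one direction.

Conversely, join $L$ to $L'$ by Reidemeister moves and crossing changes. Switching a crossing replaces its data $(i,j,(\a\mid\b))$ by $(j,i,(\b\mid\a))$. Call the unordered pair of these data the \emph{kind} of the change. Unless the crossing is trivial, $\Omega(L_+)-\Omega(L_-)$ is the sum of the two corresponding generators. These sums are linearly independent for distinct kinds. So if $\Omega(L)=\Omega(L')$, the signed number of changes of each nontrivial kind is zero.

Let $\nu$ have order at most one. Two changes of the same kind pass through singular links which are homotopic as maps of a figure eight and $\mu-1$ or $\mu-2$ circles. Carry a small ball around the double point along its track by an ambient isotopy, and rotate it so that the two singular links agree in the ball. Removing a ball does not change the fundamental group, so the remaining arcs and circles are homotopic outside it, with endpoints fixed. Hence the two singular links differ by isotopy and crossing changes, and $\nu$ has the same value on both. So $\nu(L_+)-\nu(L_-)$ depends only on the kind. For a trivial crossing it is zero, because that kind is realized by a curl. Adding up the changes gives $\nu(L)=\nu(L')$.
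\end{proof}

\subsection{Figure eights in finite covers}

Theorem \ref{T:first} sees only the homology classes of $\a_c$ and $\b_c$. To recover types we use the following facts about the torsion-free group $\pi$. They apply equally to its subgroups of finite index, which are again surface groups.
\begin{itemize}
\item[(F1)] Distinct elements remain distinct in some finite quotient, and nonconjugate elements remain nonconjugate in some finite quotient (\cite{ste}; see also \cite[Corollary 3.9 and Remark 3.10]{wi2}).
\item[(F2)] Every finitely generated subgroup is a retract of a subgroup of finite index. This goes back to work of M. Hall and Scott; see \cite[Theorem B]{wi}.
\item[(F3)] Two elements either commute or form a basis of a free subgroup. If $\pi$ is nonabelian, the centralizer of a nontrivial element is infinite cyclic.
\end{itemize}
We also use Nielsen's theorem: an automorphism of a free group of rank two which acts trivially on the abelianization is inner \cite[Proposition I.4.5]{ls}.

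The next two lemmas are forms of known separability results \cite{bb, cz}. We include proofs of the statements we need.

\begin{lem}\label{L:element}
Let $G\le\pi$ have finite index, let $r\colon G\to F$ be a retraction, and let $\eta\in G$.
\begin{enumerate}
\item If $\eta\notin F$, then some finite index subgroup of $G$ contains $F$ but not $\eta$.
\item If no $G$-conjugate of $\eta$ lies in $F$, then some finite index subgroup of $G$ contains $F$ but no $G$-conjugate of $\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
The elements $\eta$ and $r(\eta)$ are distinct in case (1), and nonconjugate in case (2). By (F1), this persists under some homomorphism $\psi$ from $G$ onto a finite group. The subgroup $\{g\in G:\psi(g)=\psi(r(g))\}$ has the required properties.
\end{proof}

\begin{lem}\label{L:pair}
Let $G_0\le\pi$ have finite index, let $r\colon G_0\to F$ be a retraction, and let $Y\in\pi\times\pi$. There is a finite index subgroup $G$, with $F\le G\le G_0$, such that every conjugate of $Y$ lying in $G\times G$ is $G_0$-conjugate to a pair in $F\times F$.
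\end{lem}
\begin{proof}
The conjugates of $Y$ fall into finitely many $G_0$-conjugacy classes, and we can intersect the subgroups found for each class. So assume $Y=(\a,\b)\in G_0\times G_0$ is not $G_0$-conjugate into $F\times F$. We must find $G$ such that $G\times G$ contains no $G_0$-conjugate of $Y$. If $\pi$ is abelian, this is Lemma \ref{L:element}(1).

Otherwise, assume by symmetry that $\a\ne1$. If no $G_0$-conjugate of $\a$ lies in $F$, we use Lemma \ref{L:element}(2). So we may assume $\a\in F$, and then $\b\notin F$. Choose $G_1$ of finite index with $F\le G_1\le G_0$ and $\b\notin G_1$.

Suppose $g\in G_0$ and $gYg^{-1}\in G_1\times G_1$. We claim that $g\a g^{-1}\notin F$. If it were in $F$, applying $r$ would show that $z=r(g)^{-1}g$ commutes with $\a$. The centralizer of $\a$ in $G_0$ is infinite cyclic and $r(\a)=\a$, so $r$ is injective on it. As $r(z)=1$, we get $g=r(g)\in F$. But then $\b\in G_1$, a contradiction.

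So the $G_0$-conjugates of $Y$ in $G_1\times G_1$ form finitely many $G_1$-conjugacy classes, and none of them has its first entry in $F$. Apply Lemma \ref{L:element}(2), in $G_1$, to one first entry from each class, and intersect the resulting subgroups with $G_1$.
\end{proof}

Let $G\le\pi$ correspond to a cover $\wt\Sigma$, and let $a,b\in H_1(\wt\Sigma)=H_1(G)$. For a type $\tau=(\a\mid\b)$, let $n_{a,b}(\tau)$ be the number of lifts of the figure eight to $\wt\Sigma$ whose two loops have classes $a$ and $b$. That is, $n_{a,b}(\tau)$ counts the cosets $Gg$ for which $g\a g^{-1}$ and $g\b g^{-1}$ lie in $G$ and represent $a$ and $b$. We extend $n_{a,b}$ linearly to sums of types.

\begin{prop}\label{P:eight}
Let $S$ be a nonempty finite set of types. There are a type $\tau=(\a\mid\b)$ in $S$, a cover $\wt\Sigma$, and classes $a,b\in H_1(\wt\Sigma)$ such that $n_{a,b}(\tau)>0$ and $n_{a,b}(\tau')=0$ for every other $\tau'\in S$. Moreover, $a\ne1$ if $\a\ne1$, and $b\ne1$ if $\b\ne1$.
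\end{prop}
\begin{proof}
For a pair $X$, let $F_X$ be the subgroup generated by its entries. Write $Y\preceq X$ if some conjugate of $Y$ lies in $F_X\times F_X$ and has the same image as $X$ in $H_1(F_X)\times H_1(F_X)$. This is a reflexive and transitive relation on types. We first show that it is a partial order.

Suppose $Y\preceq X\preceq Y$. After conjugating $Y$, we have $gF_Xg^{-1}\le F_Y\le F_X$ for some $g$, and $X$ and $Y$ are homologous in $F_X$. In any finite quotient of $\pi$, the nested images of $gF_Xg^{-1}$ and $F_X$ have the same order and so are equal. Thus every finite index subgroup containing $gF_Xg^{-1}$ contains $F_X$. By (F2) and Lemma \ref{L:element}(1), $gF_Xg^{-1}$ is the intersection of these subgroups. Hence $gF_Xg^{-1}=F_Y=F_X$. If $F_X$ is abelian, then $X=Y$. If not, $X$ and $Y$ are homologous bases of a free group of rank two by (F3), and they are conjugate by Nielsen's theorem.

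Now choose $X=(\a,\b)$ representing a minimal element $\tau$ of $S$, and put $F=F_X$. Choose a retraction $r\colon G_0\to F$ as in (F2). By intersecting subgroups, find one $G$ which satisfies Lemma \ref{L:pair} for all the types in $S$. Let $a$ and $b$ be the classes of $\a$ and $\b$ in $H_1(G)$, so $n_{a,b}(\tau)>0$.

Suppose $\tau'\in S$ and $n_{a,b}(\tau')>0$. Then $\tau'$ is represented by a pair in $G\times G$ which is homologous to $X$ in $G$. This pair is $G_0$-conjugate to a pair $Y\in F\times F$, which is still homologous to $X$ in $G_0$. Applying $r$ shows that $Y$ is homologous to $X$ in $F$. So $\tau'\preceq\tau$, and $\tau'=\tau$ by minimality.

Finally, $F$ is either abelian or free on $\a$ and $\b$. So a nontrivial entry of $X$ is nontrivial in $H_1(F)$, and hence, by the retraction, in $H_1(G)$.
\end{proof}

\subsection{Alexander polynomials and the universal writhe}

We can now prove our main result. For knots, conditions (2) and (3) below are empty.

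\begin{thm}\label{T:main}
Let $L=K_1\cup\dots\cup K_\mu$ and $L'=K_1'\cup\dots\cup K_\mu'$ be links in $\Sigma\times[0,1]$. Suppose that for every finite cover, and every $i$, there is a bijection $\wt K_i\mapsto\wt K_i'$ from the lifts of $K_i$ to the lifts of $K_i'$, and that:
\begin{enumerate}
\item $\Delta(\wt K_i)\approx\Delta(\wt K_i')$ for all lifts $\wt K_i$;
\item $\Delta(\wt K_i\cup\wt K_j)\approx\Delta(\wt K_i'\cup\wt K_j')$ for all lifts $\wt K_i$, $\wt K_j$ to the same cover, with $i\ne j$;
\item $\ell_{ij}(L)=\ell_{ij}(L')$ whenever $K_i$ and $K_j$ are distinct null-homotopic components.
\end{enumerate}
Then $L$ and $L'$ are homotopic and $\Omega(L)=\Omega(L')$. Hence they agree on every Vassiliev invariant of order at most one, with values in any abelian group.
\end{thm}
\begin{proof}
Let $K_i$ and $K_i'$ represent $\g$ and $\g'$. Given a homomorphism $\psi$ from $\pi$ onto a finite group, let $G=\psi^{-1}(\langle\psi(\g)\rangle)$. Then $K_i$ has a lift to the corresponding cover with class $[\g]\in H_1(G)$. By (1) and Corollary \ref{C:first}, some conjugate of $\g'$ lies in $G$ and has the same class. Since $\psi(G)$ is abelian, $\psi$ takes this conjugate to $\psi(\g)$. So $\g$ and $\g'$ are conjugate in every finite quotient, and hence in $\pi$ by (F1). Thus $L$ and $L'$ are homotopic.

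Now fix a cover and classes $a,b\in H_1(\wt\Sigma)$. A lift of the figure eight at a crossing in $C_{ii}$ is the same thing as a self-crossing, lying over it, of a lift of $K_i$. If $a\ne1$ and $b\ne1$, trivial crossings do not contribute, and so
\begin{equation}\label{E:self}
n_{a,b}(\Omega_{ii}(L))=\sum_{[\wt K_i]=ab}w_a(\wt K_i).
\end{equation}
Similarly, for $i\ne j$, a lift of the figure eight at a crossing in $C_{ij}$ is a crossing of a lift of $K_i$ over a lift of $K_j$. So
\begin{equation}\label{E:mixed}
n_{a,b}(\Omega_{ij}(L))=\sum_{[\wt K_i]=a,\ [\wt K_j]=b}\ell_{12}(\wt K_i\cup\wt K_j).
\end{equation}
By Corollary \ref{C:first}, the right side of \eqref{E:self} is the same for $L$ and $L'$. So is the right side of \eqref{E:mixed}, provided $(a,b)\ne(1,1)$.

Suppose $\omega=\Omega_{ij}(L)-\Omega_{ij}(L')$ is nonzero. Apply Proposition \ref{P:eight} to its support. We obtain a type $(\a\mid\b)$ in the support and classes $a,b$ with $n_{a,b}(\omega)\ne0$. If $i=j$, then $\a$ and $\b$ are nontrivial, so $a\ne1$ and $b\ne1$, contradicting \eqref{E:self}. If $i\ne j$ and at least one of $K_i$, $K_j$ is not null-homotopic, then $(a,b)\ne(1,1)$, contradicting \eqref{E:mixed}. In the remaining case $\Omega_{ij}$ is $\ell_{ij}$ times the type $(1\mid1)$, so $\omega=0$ by (3). Hence $\Omega(L)=\Omega(L')$, and Proposition \ref{P:universal} finishes the proof.
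\end{proof}

\begin{rem}
Condition (3) cannot be dropped. For a Hopf link and an unlink drawn in a disk, all the polynomials in (1) and (2) vanish.
\end{rem}

\section{Twisted polynomials and second order invariants}\label{S:sharp}

If $\pi$ is abelian, a type is just a pair of homology classes, and Corollary \ref{C:first} shows that Theorem \ref{T:main} needs only the identity cover. We will show that on every other surface infinitely many covers are needed, and that the theorem never extends to order two. Both results come from one construction.

Let $D$ be a diagram of a knot $K$. Take a small disk $U\subset\Sigma$ meeting $D$ in one arc, drawn running from east to west. Put the base point on this arc, and let $\g\in\pi$ be the class of $K$. North of the arc, draw a small circle in $U$, which we call the \emph{ring}. Given $\eta\in\pi$, draw a thin flat band as follows. It starts on the arc and runs north, passing under the southern side of the ring and over its northern side. It then leaves $U$ and follows $\eta$, passing over $D$ wherever they meet and crossing itself in any manner. Finally it returns to $U$ and ends on the eastern side of the ring, from the outside.

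Let $K_\eta$ be the band sum of $K$ and the ring. It runs out along the eastern edge of the band, counterclockwise around the ring, and back along the other edge, so it is homotopic to $K$. We allow full twists in the band, since they can be drawn as curls.

The band passes under the ring at two crossings. The one on the outgoing edge is positive, of type $(\eta^{-1}\g\mid\eta)$. The one on the returning edge is negative, of type $(\eta^{-1}\mid\g\eta)$. Switching both frees the band from the ring and gives back $K$. Write $\{\a,\b\}$ for $(\a\mid\b)+(\b\mid\a)$ if $\a,\b\ne1$, and for $0$ otherwise. Then
\begin{equation}\label{E:band}
\Omega(K_\eta)-\Omega(K)=\{\eta^{-1}\g,\eta\}-\{\eta^{-1},\g\eta\}.
\end{equation}

Next fix a cover $\wt\Sigma$, and let $\s$ be the permutation that $\eta$ induces on the points over the base point. Each cycle $C$ of $\s$ gives a closed curve $\eta_C$ covering $\eta$. Let $L$ be any nonempty sublink of the preimage of $K$, and $L_\eta$ the corresponding sublink of the preimage of $K_\eta$. Let $Z$ be the set of points over the base point which lie on $L$, and for $j\in Z$ let $z_j$ be the variable of the component through $j$. We then have an explicit factorization of Fox--Milnor type; compare \cite{kr}.

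\begin{prop}\label{P:band}
For every representation $\rho$ of $\pi_1(\wt\Sigma)$,
$$\Delta^\rho(L_\eta)\doteq\Delta^\rho(L)\prod_{C}\det\Big(I-\rho(\eta_C)\prod_{j\in C}(1-z_j^{-1})\Big)\det\Big(I-\rho(\eta_C)^{-1}\prod_{j\in C}(1-z_j)\Big),$$
where $C$ runs over the cycles of $\s$ contained in $Z$.
\end{prop}
\begin{proof}
The link $L_\eta$ has one band for each $j\in Z$. It starts in the copy of $U$ at $j$, and ends at the ring in the copy at $\s j$. The band starting at $\s j$, if there is one, passes through that ring. Make the weights in the copies of $U$ equal to $1$, and let $b_j$ be the image under $\rho$ of the total weight along band $j$. We use two local calculations.
\begin{itemize}
\item[(a)] Suppose a strand passes under a band, meeting first an edge with value $y$, with ratio $\xi$, and then an edge with value $y+d$. Its value changes by $\phi_{y+d,\xi^{-1}}\circ\phi_{y,\xi}$, which is translation by $(1-\xi^{-1})d$.
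\item[(b)] Suppose a band passes under a strand. If we read both edges in the outgoing direction, they undergo the same dilation, so the difference of their values is multiplied by its ratio. In particular, the difference is unchanged when a band passes under a band.
\end{itemize}

The underpasses of a band, under a ring or a band, cut it into stretches. Eliminate redundant unknowns, leaving values $a$ and $a+d$ on the outgoing and returning edges of each stretch, and one equation for each ring. At each underpass, replace the equation on the returning edge by the equation for $d$ given by (b). These operations change the determinant by a unit. We now divide the system into three square blocks:
\begin{enumerate}
\item the unknowns $d$, with their equations and the ring equations;
\item the values along $L$, including the first $a$ of each band, with the equations along $L$;
\item the remaining unknowns $a$, with the equations on the outgoing edges.
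\end{enumerate}
By (a) and (b), the equations in each block involve only the unknowns in that block and in earlier ones. So the determinant is the product of the determinants of the diagonal blocks.

Let $a_j$ and $d_j$ be the unknowns on band $j$ where it first leaves its copy of $U$. In block (1), the other unknowns can be eliminated using (b). By (a), the ring equations become
$$b_j^{-1}d_j=(1-z_{\s j}^{-1})\,d_{\s j},$$
with right side $0$ if $\s j\notin Z$. Up to a unit, the determinant of this system is the product over $C$ of the first factors in the statement. The second diagonal block is obtained by setting every $d=0$. By (a) it is the system for $L$, with extra marked points. The third is obtained by also setting the values along $L$ to zero. It reduces to
$$a_{\s j}=(1-z_j)\,b_j^{-1}a_j\quad\text{if } j,\s j\in Z,\qquad a_j=0\quad\text{if } \s^{-1}j\notin Z,$$
and gives the product of the second factors. This proves the formula up to a unit.

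To identify the unit, multiply the weight of one arc on each component of $L$, away from the bands, by a new variable $q$. The argument above is unchanged, and gives a unit in $R[q^{\pm1}][x_1^{\pm1},x_2^{\pm1},\dots]$. When all $x_i=1$, both sides of the formula become $\prod_i\det(I-q\rho(\g_i))\neq0$, where the $\g_i$ represent the components of $L$. So the unit equals $1$ there, and must be a monomial in the $x_i$. Now set $q=1$.
\end{proof}

\begin{thm}\label{T:covers}
Suppose $\pi$ is nonabelian, and fix a finite set of covers of $\Sigma$, including the identity. Every nontrivial homotopy class contains two knots with different universal writhes such that, in each of these covers, corresponding sublinks of their preimages have the same twisted Alexander polynomial for every representation.
\end{thm}
\begin{proof}
Let $K$ represent $\g\ne1$. By (F3), some element of $\pi$ forms a free basis with $\g$. Let $g$ be a positive power of this element which acts trivially on the fibers of the given covers, and put $\eta=g\g g^{-1}$. In each cover, $\eta$ and $\g$ induce the same permutation, and each $\eta_C$ is freely homotopic to $\g_C$. So $K_\g$ and $K_\eta$ have the same polynomials, by Proposition \ref{P:band}.

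By \eqref{E:band}, $\Omega(K_\g)-\Omega(K)=-\{\g^{-1},\g^2\}$ is nonzero and involves only commuting pairs. Since $\eta$ does not commute with $\g$, the sum $\Omega(K_\eta)-\Omega(K)$ involves no commuting pairs. Hence $\Omega(K_\g)\ne\Omega(K_\eta)$.
\end{proof}

For order two, we twist the band and use the Jones polynomial, a device familiar from classical examples such as Kanenobu's \cite{kan}.

\begin{thm}\label{T:two}
On any $\Sigma$, every homotopy class contains two knots which are distinguished by a Vassiliev invariant of order two although, in every cover, corresponding sublinks of their preimages have the same twisted Alexander polynomial for every representation.
\end{thm}
\begin{proof}
Fix a homomorphism $\psi\colon\pi\to SL_2(\C)$. Form the Kauffman bracket of a diagram on $\Sigma$, giving a state circle $\delta$ the value $-A^2-A^{-2}$ if it bounds a disk, and $-\tr\psi(\delta)$ otherwise. Multiplying by $(-A^3)^{-Wr(D)}$, where $Wr(D)$ is the writhe, gives a link invariant $J$. It satisfies the usual relation
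\begin{equation}\label{E:skein}
A^4J(L_+)-A^{-4}J(L_-)=(A^{-2}-A^2)J(L_s),
\end{equation}
where $L_s$ is the oriented smoothing. Put $A=-e^h$ and $J=\sum J_nh^n$. By \eqref{E:skein}, each double point contributes a factor of $h$, so $J_n$ has order at most $n$. At $A=-1$ the bracket relation is the trace identity $\tr X\tr Y=\tr XY+\tr XY^{-1}$, and so $J_0(L)=\prod_i(-\tr\psi(K_i))$, as in \cite{bu}.

In the trivial homotopy class, take an unknot and a trefoil drawn in a disk. All the Alexander polynomials in question vanish. On these knots $J$ is $-A^2-A^{-2}$ times the Jones polynomial, so $J_2$ distinguishes them.

Now let $K$ represent $\g\ne1$, and choose $\psi$ so that $\theta=\tr\psi(\g)\ne0,\pm2$. If $\pi$ is abelian a diagonal representation will do; otherwise, lift the holonomy of a hyperbolic structure with geodesic boundary. At a crossing of type $(\a\mid\b)$ on a knot homotopic to $K$, the coefficient of $h$ in \eqref{E:skein} gives
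$$J_1(L_+)-J_1(L_-)=8\theta-4\tr\psi(\a)\tr\psi(\b).$$
Applying this to the two crossings used for \eqref{E:band}, with $\eta=\g$, we find
$$J(K_\g)-J(K)=4\theta(\theta^2-4)\,h+O(h^2).$$

Use move II to create two crossings between the edges of the band of $K_\g$, and switch the negative one. The resulting knot $K'$ differs from $K_\g$ by a full twist in the band, so the two have the same Alexander polynomials by Proposition \ref{P:band}. Smoothing this crossing cuts the band, and both ends can then be retracted. This leaves $K$ and a split unknot, so $J(L_s)=(-A^2-A^{-2})J(K)$. Now \eqref{E:skein} becomes $J(K')-J(K)=A^{-8}(J(K_\g)-J(K))$. Hence $J_2(K')-J_2(K_\g)=-32\,\theta(\theta^2-4)\ne0$.
\end{proof}

\section{Applications}\label{S:applications}

\subsection{Virtual links}

We first extend \eqref{E:mellor} to all virtual links, using only $\Delta_0$. Let $\lambda_i$ be the sum of the labels $s(p)$ on $K_i$, and order the components so that $\lambda_i=0$ exactly when $i\le r$. If $r\ge2$, the right side of Theorem \ref{T:first} specializes to zero modulo $(1-uv)^2$, so we look instead at the coefficient of $(1-uv)^r$. The answer resembles Hosokawa's formula for classical links \cite{ho}.

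Number the arcs of $K_1,\dots,K_r$ by integers which increase by $s(p)$ at each vertex $p$, and let $m(p)$ be the mean of the two numbers at $p$. For a crossing among these components, put $\Ind(c)=m(\uc)-m(\oc)$. This is an integer, and for a knot it is the usual index. Define the $r\times r$ \emph{writhe matrix} $W_L(t)$ by
$$W_L(t)_{ij}=\sum_{c\in C_{ij}}\e(c)\,t^{\Ind(c)}-\delta_{ij}\sum_{l=1}^{\mu}\sum_{c\in C_{lj}}\e(c).$$
Renumbering the arcs conjugates $W_L(t)$ by a diagonal matrix. When $r=\mu$, the sum of its entries is, up to conventions, the affine index polynomial of the numbered link \cite{ka3}.

\begin{thm}\label{T:links}
For any virtual link $L$, the polynomial $\Delta_0(L)$ is divisible by $(1-uv)^r$, and
$$\left.\frac{\Delta_0(L)(u,v)}{(1-uv)^r}\right|_{u=t,\ v=t^{-1}}=(-1)^r\det W_L(t)\prod_{i>r}(1-t^{\lambda_i}).$$
\end{thm}
\begin{proof}
Put $t=v^{-1}$ and $x=(uv)^{-1}$. By the proof of Proposition \ref{P:specialize}, $\Delta_0=\det(M-P)$ with weights $t^{s(e_p)}$. On the first $r$ components, $s(e_p)=m(p')-m(p)$. Set $m=0$ on the others, and multiply each entry $(p,q)$ by $t^{m(p)-m(q)}$. The matrix becomes $I-P+B$, where $P$ now has weights $1$ on the first $r$ components, and $B$ is divisible by $1-x$.

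For each $i\le r$, choose a vertex of $K_i$. Add the other rows of $K_i$ to its row, and the other columns of $K_i$ to its column. In $I-P$ the chosen rows and columns become zero, and the complementary minor is $\prod_{i>r}(1-t^{\lambda_i})$. In $B$, the chosen rows and columns meet in a block congruent to $(1-x)W_L(t)^{T}$ modulo $(1-x)^2$. A term of the determinant which does not use $r$ entries of this block uses at least $r+1$ entries from the chosen rows and columns. Therefore
$$\Delta_0\equiv(1-x)^r\det W_L(t)\prod_{i>r}(1-t^{\lambda_i})\pmod{(1-x)^{r+1}}.$$
Since $1-x=-x(1-uv)$, the theorem follows.
\end{proof}

\subsection{Gluing invariant and intersection polynomials}

Let a virtual knot be represented by $K\subset\Sigma\times[0,1]$. By Theorem \ref{T:main}, the Alexander polynomials of the lifts of $K$ determine all its Vassiliev invariants of order one, including Henrich's smoothing and gluing invariants \cite{he}.

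Some other invariants need no covers. The three intersection polynomials of Higa, Nakamura, Nakanishi and Satoh \cite{hnns} are built from the writhe of a diagram, from $W_K(t)$, and from the sums
$$\sum_{c,d}\e(c)\e(d)(t^{[\a_c]\cdot[\b_d]}-1),\qquad\sum_{c,d}\e(c)\e(d)(t^{[\a_c]\cdot[\a_d]}-1),\qquad\sum_{c,d}\e(c)\e(d)(t^{[\b_c]\cdot[\b_d]}-1).$$

\begin{cor}
If $K$ and $K'$ are knots in $\Sigma\times[0,1]$ with $\Delta(K)\approx\Delta(K')$, then they have the same first, second and third intersection polynomials.
\end{cor}
\begin{proof}
By Corollary \ref{C:first}, $[K]=[K']$, and the sums $\sum_c\e(c)[\a_c]$ for the two diagrams differ only in the coefficients of $1$ and $[K]$. Adding curls makes these equal too. Since $[\b_c]=[\a_c]^{-1}[K]$, all the ingredients above then agree.
\end{proof}

\subsection{Delta moves}

A \emph{Delta move} \cite{mn} slides a strand across a crossing as in move III, except that the three strands pass over each other cyclically. Two knots are \emph{Delta-equivalent} if they are related by isotopy and Delta moves. We end by showing that this relation is exactly what the first-order terms detect, provided we keep track of which lift is which.

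A path from the base point to $K$ makes $K$ an element $\g\in\pi$. Continuing along $K$ to $\oc$ makes $\a_c$ an element of $\pi$, well defined up to conjugation by powers of $\g$. Let $\widehat\Omega(K)=\sum\e(c)\a_c$, taken over the nontrivial crossings, in the free abelian group on these classes. This is Nikonov's extended homotopy index polynomial. His classification \cite[Theorem B.1]{ni2}, which we use only here, says in our notation that two knots are Delta-equivalent if and only if paths can be chosen giving them the same $\g$ and the same $\widehat\Omega$.

A homotopy between two knots lifts to every cover, and so matches their lifts.

\begin{thm}\label{T:delta}
Two knots in $\Sigma\times[0,1]$ are Delta-equivalent if and only if there is a homotopy between them under which, in every finite cover, matching lifts have Alexander polynomials that agree to first order.
\end{thm}
\begin{proof}
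On each lift, a Delta move induces Delta moves and isotopies of the diagram. These preserve the sign and type of every crossing, so by Theorem \ref{T:first} they preserve $\Delta$ to first order.

Conversely, use the homotopy to carry a path for $K$ to a path for $K'$, so both knots represent the same $\g$. Suppose $\widehat\Omega(K)\ne\widehat\Omega(K')$, and let $S$ contain one representative of each class whose coefficients differ. Choose $\a\in S$ with $F=\langle\a,\g\rangle$ minimal under inclusion. By (F2) and Lemma \ref{L:element}(1), some finite index subgroup $G$ retracts onto $F$ and misses $S\setminus F$.

Suppose $\a'\in S\cap G$ is homologous to $\a$ in $G$. Then $\a'\in F$, so $\langle\a',\g\rangle=F$ by minimality, and $\a'$ is homologous to $\a$ in $F$. If $F$ is abelian, then $\a'=\a$. Otherwise, Nielsen's theorem gives an element of $F$ which conjugates $(\a,\g)$ to $(\a',\g)$. It commutes with the basis element $\g$, so it is a power of $\g$, and again $\a'=\a$ by the choice of $S$.

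Let $a\in H_1(G)$ be the class of $\a$. Since $\a\ne1,\g$, the retraction shows that $a\ne1,[\g]$. The lifts of $K$ and $K'$ given by the coset $G$ match under the homotopy, and their crossings lie over the crossings with $\a_c\in G$. So their values of $w_a$ differ by the coefficient of $\a$ in $\widehat\Omega(K)-\widehat\Omega(K')$, which is nonzero. This contradicts Corollary \ref{C:first}. Hence $\widehat\Omega(K)=\widehat\Omega(K')$, and the knots are Delta-equivalent.
\end{proof}

\end{document}
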